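# In Smoothed Symmetric Teams, Exact Local Optima Can Be Found in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally optimal symmetric strategy profile of a common-payoff game is known to be a Nash equilibrium. This guarantee helps only if such a profile can be found, and finding even a symmetric equilibrium is CLS-complete with two players. We show that this hardness is fragile. If the payoffs of an arbitrary symmetric team receive inverse-polynomial random noise, a local search algorithm finds an *exact* strict local optimum of the perturbed game in quasi-polynomial time. For two players with $m$ actions and noise of size $1/\mathrm{polylog}(m)$, the time is polynomial. The method extends beyond games: after a small random linear tilt, an exact local maximum of any unconstrained function with bounded second and third derivatives and quadratic decay can be found in polynomial time. We also give applications to nonconvex quadratic programming and to parameter sharing in multi-agent RL.

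## 1 Introduction

We study *teams*, games in which every player receives the same payoff, under the constraint that interchangeable players use the same strategy. This is the setting of parameter sharing in multi-agent reinforcement learning, and of any fleet of robots that run one program.

Emmons et al. (2022) proved that every local optimum among the symmetric profiles of a team is a Nash equilibrium. Their motivation was computational: global optima are out of reach, whereas local search might be expected to find local ones.

Later work has undermined that expectation. Computing a symmetric equilibrium of a team is CLS-complete (Tewolde et al., 2025), even with two players (Ghosh and Hollender, 2024). So is computing a stationary point of a quadratic program (Fearnley et al., 2024), even a bilinear one (Anagnostides et al., 2026). Finding a true local optimum of a quadratic function over a polytope is NP-hard (Ahmadi and Zhang, 2022). Gradient methods do reach an $\epsilon$-equilibrium in time polynomial in $1/\epsilon$, but that point may be far from every local optimum and every exact equilibrium.

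This leaves a basic question: is a local optimum hard to find in most teams, or only in finely tuned ones? We answer it using the smoothed analysis of Spielman and Teng (2004). Informally, our first main result is that *in any symmetric team with slightly perturbed payoffs, an exact local optimum, and hence an exact Nash equilibrium, can be found in quasi-polynomial time*. One random number per action is enough noise. Section 4 states the result and extends it to general smooth objectives. The appendices contain full proofs.

To our knowledge, no subexponential bound under inverse-polynomial noise was known, even for two-player teams. Smoothed bounds are known for discrete local search, including local max-cut (Etscheid and Röglin, 2017; Angel et al., 2017) and pure equilibria of network coordination games (Boodaghians, Kulkarni, and Mehta, 2020). They do not cover symmetric optima, which may have to be mixed. Babichenko and Rubinstein (2021) ask what smoothed analysis can say about mixed equilibria of common-payoff games. In continuous optimization, Spingarn and Rockafellar (1979) show that generic perturbations make local optima nondegenerate, but give no running time. Anagnostides and Sandholm (2024) treat zero-sum games, which are convex.

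Our proof draws on two older ideas. One is the stability of the best alternative under random perturbation, which appears in Beier and Vöcking (2006) and in online learning (Kalai and Vempala, 2005; Devroye et al., 2013). The other is following a path of objectives, as the shadow-vertex simplex method does. Our difficulty is that local search discovers its alternatives *after* seeing the noise.

Section 5 asks when the running time is polynomial. We prove that it is for unconstrained problems, and for two-player teams with inverse-polylogarithmic noise. We do not obtain a polynomial bound for all teams.

## 2 Motivating Examples

Two robots share a strategy. Each can wait or pick a vertex of a graph with adjacency matrix $A$. The team earns $0$ if either robot waits. Otherwise it earns $1/k$ if the chosen vertices are adjacent, and $1/k-1$ if they are not.

Suppose each robot picks a vertex with probability $t$, using the distribution $y$. The expected payoff is $t^2(y^\top Ay-1+1/k)$. By Motzkin and Straus (1965), the maximum of $y^\top Ay$ is $1-1/\omega$, where $\omega$ is the clique number. So waiting is always a Nash equilibrium, but it is a local optimum exactly when $\omega\le k$. The difficulty comes from *ties*: every unused action is exactly as good as waiting.

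### 2.1 An Example where Noise Does Not Remove Near-Ties

Take $k$ pairs of robots. Each robot chooses a bit, each pair shares a strategy, and the team earns $1$ for each pair whose members agree. Let $z_j$ be the average bit of pair $j$. One more robot may press a button, which adds $\frac12-\sum_j2^{-j}z_j$ to the payoff.

Now give every action a small random bonus. Each of the $2^k$ ways for the pairs to agree still yields a local optimum. In one of them, $\sum_j 2^{-j}z_j$ cancels the last robot's incentive, bonuses included, to within $2^{-k}$.

Thus noise does not make every local optimum well conditioned. An algorithm has to find one that is.

## 3 Preliminaries: Teams, Symmetry, and Noise

### 3.1 Symmetric Teams

A *team* has $n$ players, finite action sets, and a common payoff $u(a)\in[-1,1]$ for each action profile $a$. Fix any group $\mathcal P$ of permutations of the players that preserves the action sets and $u$. A mixed profile is *$\mathcal P$-invariant* if players in the same orbit use the same strategy.

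The invariant profiles form a product of simplices $K=\prod_o\Delta(A_o)$, with one factor for each orbit $o$. Let $p=\sum_o|A_o|$, and let $f(x)$ be the expected payoff at $x\in K$. We use the following result.

**Theorem 3.1 (Emmons et al., 2022).** *In a common-payoff game, every local maximum of the expected payoff over the $\mathcal P$-invariant profiles is a Nash equilibrium.*

### 3.2 Smoothed Teams

Let $0<\sigma\le1$. The *noise* $g\in\mathbb R^D$ has independent coordinates, either all $N(0,\sigma^2)$ or all uniform on $[-\sigma,\sigma]$. We allow two ways of adding it, both of which preserve the symmetries.

- **Action noise.** Here $D=p$. The payoff increases by $g_{o,\alpha}/|o|$ for each member of orbit $o$ who plays $\alpha$.
- **Entry noise.** Each $\mathcal P$-orbit of action profiles receives its own coordinate of $g$. Here $D$ is the size of the payoff table up to symmetry.

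In both cases the perturbed expected payoff is $F_g$, where
$$F_c(x)=f(x)+c\cdot\Phi(x).$$
For action noise, $\Phi(x)=x$. For entry noise, $\Phi(x)$ lists the probabilities of the orbits of action profiles. The algorithm is given $F_g$ and $\Phi$, but not $f$ or $g$ separately.

### 3.3 What Does It Mean to Find an Exact Optimum?

We count real arithmetic operations, comparisons, square roots, and random samples. An evaluation of $F_g$, $\Phi$, and their first two derivatives also counts as one operation. In a team, it reduces to polynomially many evaluations of expected payoffs. We write $|\cdot|$ for the Euclidean norm.

With three or more players, an optimum can be irrational even when the payoffs are rational. We therefore use the following notion, in which $Z$ is the size parameter of the theorem at hand.

**Definition 3.2.** An algorithm *locates* a local maximum $x^*$ if it outputs the support of $x^*$ and a starting point with the following property. For every $\eta\in(0,1/2)$, gradient ascent within that face comes within $\eta$ of $x^*$ in $Z^{O(1)}\log(1/\eta)$ steps. If the objective is quadratic, the algorithm must output $x^*$ itself.

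## 4 Local Optima of Smoothed Teams Can Be Found Exactly

The algorithm adds a random perturbation of its own and removes it gradually. Its parameters $N$, $s$, and $\epsilon$ are set in Appendix A.

**Algorithm 1 (random-walk annealing).**

1. Draw $\tau$ uniformly from $\{N+1,\dots,2N\}$. Draw independent standard Gaussian vectors $\zeta_1,\dots,\zeta_\tau\in\mathbb R^D$. For $0\le k\le\tau$, put $c_k=g-s(\zeta_{k+1}+\dots+\zeta_\tau)$.
2. Let $x_0$ be the uniform profile. For $k=1,\dots,\tau$, choose the best of $x_0,\dots,x_{k-1}$ under $F_{c_k}$. Improve it by local ascent on $F_{c_k}$ to tolerance $\epsilon$, and call the result $x_k$.
3. Output $x_\tau$ and its support. If $F_g$ is quadratic, solve for its stationary point on that face.

The algorithm can evaluate $F_{c_k}=F_g+(c_k-g)\cdot\Phi$ without knowing $g$.

**Theorem 4.1.** *Take any team, any group $\mathcal P$ of its symmetries, and either noise model. Let $\delta\in(0,1)$ and $Z=16npD/(\sigma\delta)$. With probability at least $1-\delta$ over the noise and its own choices, Algorithm 1 locates a strict local maximum of $F_g$ on $K$ using*
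$$Z^{O(1+\log p/\log\log Z)}$$
*operations. This local maximum is an exact Nash equilibrium of the perturbed game.*

*Proof sketch.* The details are in Appendices A and B.

The whole walk is much shorter than $\sigma$. It is therefore nearly indistinguishable from a forward random walk stopped at an independent time $\tau$.

Suppose the search moves between two distant profiles. Since it remembers both, it gains in expectation from the walk's later fluctuations, in proportion to the distance between them. Payoffs are bounded, so this cannot happen often. At a random time, the profile has moved only polynomially more than the perturbation has, on each of the time scales we need.

Now look back from $\tau$ over one such time scale. Only actions that were nearly tied can have entered or left the support. If there were $j$ of them, there are $2^{O(j)}$ possibilities to consider. Each much closer tie at time $\tau$ forces the fresh Gaussian increment into a thin slab. A union bound leaves at most $j/\log_2 Z$ such ties.

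After $O(1+\log p/\log\log Z)$ scales, no ties remain. One more slab argument shows that the Hessian on the final face is negative definite, so an exact local maximum lies close by. Theorem 3.1 makes it an equilibrium. ∎

### 4.1 Extending the Theorem to Smooth Objectives

The argument uses little of the game. Let $K\subset\mathbb R^d$ be a product of $q\ge0$ simplices and a Euclidean space. Call the $p$ simplex coordinates *constrained* and the others *free*. Let $x_0$ be uniform on each simplex and zero on the free coordinates.

**Definition 4.2.** Let $f$ and $\Phi$ be $C^3$ near $K$, with values in $\mathbb R$ and $\mathbb R^D$. For an integer $Z\ge\max(16,d,D)$, the pair is *$Z$-regular* if:

1. The second and third derivatives of $f$ and the first three derivatives of $\Phi$ have operator norm at most $Z$ on $K$. Also $|f(x_0)|,|\nabla f(x_0)|,|\Phi(x_0)|\le Z$.
2. $|\Phi(x)-\Phi(y)|\ge|x-y|/Z$ for all $x,y\in K$.
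3. $f(x)\le Z-|x|^2/Z$ for all $x\in K$.

The second condition says that the noise distinguishes between points. The third keeps the search in a bounded region.

**Theorem 4.3.** *Let $(f,\Phi)$ be $Z$-regular and let $\sigma\ge1/Z$. With probability at least $1-1/Z$, Algorithm 1 locates a strict local maximum of $F_g$ on $K$ using $Z^{O(1+\log(p+1)/\log\log Z)}$ operations.*

### 4.2 Applications

**Example 4.4 (quadratic programs).** An interval is a simplex. So take any quadratic function on $[0,1]^m$ or on a simplex, with coefficients in $[-1,1]$, and add noise of size $1/\mathrm{poly}(m)$ to its linear term alone. An exact local optimum can then be found with high probability in $m^{O(\log m/\log\log m)}$ operations.

**Example 4.5 (multi-agent RL).** Consider a Markov game with a common reward in $[-1,1]$, discount $\gamma$, and an initial distribution $\mu$ of full support. Suppose rewards and transitions are $\mathcal P$-invariant, and each orbit shares a stationary policy. Add independent action noise at every state. Theorem 4.3 applies with $p$ counting state–orbit–action triples and with $Z$ polynomial in $n$, $p$, $1/\sigma$, $1/(1-\gamma)$, and $1/\min\mu$. The policy it locates is an exact Nash equilibrium (Appendix B).

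**Remark 4.6.** Exactness need not cost any payoff. In each round we may add the output of any other optimizer, run on $F_{c_k}$, to the candidates in step 2. The proof is unchanged. The resulting local maximum is then at least as good as that optimizer's output on $F_g$.

## 5 When Is the Running Time Polynomial?

The exponent above grows only because of near-ties at the boundary of $K$. It is constant when $p$ is polylogarithmic in $Z$. Taking $p=0$ and $\Phi(x)=x$ gives a general statement about nonconvex optimization.

**Corollary 5.1.** *Let $Z\ge\max(16,d,1/\sigma)$ be an integer. Suppose $f\in C^3(\mathbb R^d)$ has second and third derivatives bounded by $Z$, that $|f(0)|,|\nabla f(0)|\le Z$, and that $f(x)\le Z-|x|^2/Z$. With probability at least $1-1/Z$, a strict local maximum of $f(x)+g\cdot x$ can be computed to any accuracy $\eta\in(0,1/2)$ in $Z^{O(1)}\log(1/\eta)$ operations.*

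For teams the boundary cannot be ignored. With two players, however, entry noise leaves few near-ties from the outset. This gives our second main result, for the class that Ghosh and Hollender (2024) proved hard.

**Theorem 5.2.** *Take a symmetric two-player team with $m$ actions and entry noise. Let $\delta\in(0,1)$ and $Z=16m/(\sigma\delta)$. With probability at least $1-\delta$, Algorithm 1 outputs an exact strict local optimum among symmetric profiles using*
$$Z^{O(1+\log(1/\sigma)/\log\log Z)}$$
*operations. This is polynomial in $m$ and $1/\delta$ whenever $\sigma\ge(\log m)^{-O(1)}$.*

The proof is in Appendix C. Three comparisons show what these results depend on.

- **The common payoff matters.** General two-player games remain PPAD-hard under inverse-polynomial noise (Chen et al., 2009) and even under constant noise (Boodaghians, Brakensiek, Hopkins, and Rubinstein, 2020).
- **Locality matters.** The possible Motzkin–Straus values of an $m$-vertex graph are at least $1/m^2$ apart. So the global symmetric optimum still reveals the clique number under uniform entry noise with $\sigma<1/(2m^2)$.
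- **The size of the noise matters.** Under uniform entry noise, an equilibrium of the perturbed game is a $2\sigma$-equilibrium of the original. A bound polynomial in $m$ and $\log(1/\sigma)$ would therefore solve a CLS-complete problem equally fast.

## 6 Conclusion

Local optima of symmetric teams are Nash equilibria, but in the worst case they appear to be intractable. We have shown that a small perturbation brings them within quasi-polynomial reach for every symmetry group, and within polynomial reach in several broad cases.

Three questions remain. The first is whether Theorem 4.1 holds with a polynomial bound. Copies of the example in Section 2.1 produce about $p/k$ simultaneous near-ties of size $2^{-k}$, so counting ties alone seems unlikely to suffice. The second is whether plain gradient ascent has a similar guarantee, since our proof uses both the annealing and the memory. The third concerns Dec-POMDPs in which some information sets can go unreached, where condition 2 of Definition 4.2 fails.

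## References

- Ahmadi, A. A. and Zhang, J. On the complexity of finding a local minimizer of a quadratic function over a polytope. *Mathematical Programming*, 2022.
- Anagnostides, I., Panageas, I., and Yan, J. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026.
- Anagnostides, I. and Sandholm, T. Convergence of $\log(1/\epsilon)$ for gradient-based algorithms in zero-sum games without the condition number: A smoothed analysis. *NeurIPS*, 2024.
- Angel, O., Bubeck, S., Peres, Y., and Wei, F. Local max-cut in smoothed polynomial time. *STOC*, 2017.
- Babichenko, Y. and Rubinstein, A. Settling the complexity of Nash equilibrium in congestion games. *STOC*, 2021.
- Beier, R. and Vöcking, B. Typical properties of winners and losers in discrete optimization. *SIAM Journal on Computing*, 2006.
- Boodaghians, S., Brakensiek, J., Hopkins, S. B., and Rubinstein, A. Smoothed complexity of 2-player Nash equilibria. *FOCS*, 2020.
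- Boodaghians, S., Kulkarni, R., and Mehta, R. Smoothed efficient algorithms and reductions for network coordination games. *ITCS*, 2020.
- Chen, X., Deng, X., and Teng, S.-H. Settling the complexity of computing two-player Nash equilibria. *Journal of the ACM*, 2009.
- Chen, X., Peng, J., and Zhang, S. Sparse solutions to random standard quadratic optimization problems. *Mathematical Programming*, 2013.
- Devroye, L., Lugosi, G., and Neu, G. Prediction by random-walk perturbation. *COLT*, 2013.
- Emmons, S., Oesterheld, C., Critch, A., Conitzer, V., and Russell, S. For learning in symmetric teams, local optima are global Nash equilibria. *ICML*, 2022.
- Etscheid, M. and Röglin, H. Smoothed analysis of local search for the maximum-cut problem. *ACM Transactions on Algorithms*, 2017.
- Fearnley, J., Goldberg, P. W., Hollender, A., and Savani, R. The complexity of computing KKT solutions of quadratic programs. *STOC*, 2024.
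- Ghosh, A. and Hollender, A. The complexity of symmetric bimatrix games with common payoffs. arXiv:2410.08031, 2024.
- Kalai, A. and Vempala, S. Efficient algorithms for online decision problems. *Journal of Computer and System Sciences*, 2005.
- Motzkin, T. S. and Straus, E. G. Maxima for graphs and a new proof of a theorem of Turán. *Canadian Journal of Mathematics*, 1965.
- Spielman, D. A. and Teng, S.-H. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *Journal of the ACM*, 2004.
- Spingarn, J. E. and Rockafellar, R. T. The generic nature of optimality conditions in nonlinear programming. *Mathematics of Operations Research*, 1979.
- Tewolde, E., Zhang, B. H., Oesterheld, C., Sandholm, T., and Conitzer, V. Computing game symmetries and equilibria that respect them. *AAAI*, 2025.

## A Proof of Theorem 4.3

### A.1 Parameters and Local Ascent

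Write $X\lesssim Y$ if $X\le Z^CY$ for an absolute constant $C$. Let $R=Z^{C_0}$ for a sufficiently large absolute integer $C_0$. No constant hidden by $\lesssim$ depends on $C_0$, so $C_0$ can be chosen last. Fix an integer $h$ with $2\le h\le Z$, and set
$$\lambda=\log_2Z,\qquad \ell_i=R^{-i},\qquad s=\ell_h,\qquad \epsilon=s^3,\qquad N=Z^{-10}s^{-2},\qquad L=Z^4.$$

Call $c$ *tame* if $|c|\le2Z^2$. For tame $c$, the second and third derivatives of $F_c$ are bounded by $L$. For every $c$, conditions 1 and 3 of Definition 4.2 give
$$F_c(x)\ge F_c(x_0)\quad\Longrightarrow\quad |x|\lesssim1+|c|\ \text{ and }\ |F_c(x)|\lesssim1+|c|^2.\tag{1}$$

Let $T$ be the space of vectors that sum to zero on each simplex. It has dimension $d-q$. Let $P$ be the orthogonal projection onto $T$, and let $T_S$ consist of the vectors in $T$ supported on $S$. The *support* $S(x)$ consists of the free coordinates and the positive constrained coordinates.

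The *shortfall* of a constrained coordinate $a$ is
$$w_a(x,c)=\max_b\partial_bF_c(x)-\partial_aF_c(x),$$
where $b$ ranges over the simplex containing $a$. For a free coordinate, put $w_a=-\partial_aF_c(x)$. Then $P\nabla F_c(x)=-Pw(x,c)$.

Call $x$ *$\epsilon$-stationary* for $F_c$ if:

- **(S1)** $|w_a(x,c)|\le\epsilon$ for all $a\in S(x)$.
- **(S2)** $v^\top\nabla^2F_c(x)v\le\epsilon|v|^2$ for every $v\in T$ that vanishes on the constrained coordinates with $x_a<\epsilon$.

**Lemma A.1.** *There is a routine, depending only on $F_c$ and the parameters above, that uses $R^{O(h)}$ operations and never decreases $F_c$. If $c$ is tame and the input has value at least $F_c(x_0)$, its output is $\epsilon$-stationary.*

*Proof.* Suppose first that $c$ is tame. From $x$, let $x^+$ be the projection of $x+\nabla F_c(x)/L$ onto $K$. This step gains at least $\frac L2|x^+-x|^2$. Also $\nabla F_c(x)-L(x^+-x)$ lies in the normal cone at $x^+$, so $\nabla F_c(x^+)$ is within $2L|x^+-x|$ of that cone. Hence either (S1) holds at $x^+$, or $|x^+-x|>\epsilon/(4L)$ and the step gained at least $\epsilon^2/(32L)$.

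If (S1) holds, test (S2) by symmetric Gaussian elimination, and stop if it holds too. Otherwise the test gives a violating unit vector $v$. Choose its sign so that $v\cdot\nabla F_c(x^+)\ge0$, and move to $x^++(\epsilon/L)v\in K$. By Taylor's theorem this gains at least $\epsilon^3/(3L^2)$.

Repeat these steps. By (1), the number of iterations is $\lesssim\epsilon^{-3}$, and so is less than $\epsilon^{-4}$. To define the routine for every $c$, return the input if this budget is exhausted or if the final value is below the initial one. ∎

This routine is the local ascent in Algorithm 1. The next three subsections prove the following.

**Proposition A.2.** *With probability at least $1-5Z^{-2}$, the noise $g$ is tame, $x=x_\tau$ is $\epsilon$-stationary for $F_g$, and one of the following holds, where $w=w(x,g)$.*

- *(a) At least $\lambda^{h-1}$ constrained coordinates satisfy $x_a+w_a\le R^{-1/2}$.*
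- *(b) Every constrained coordinate has $x_a\ge s$ or $w_a\ge s$, and $\nabla^2F_g(x)\preceq-\frac1{2R}I$ on $T_{S(x)}$.*

### A.2 The Search Moves Slowly at a Random Time

The run of the algorithm is determined by $\tau$, $c_0$, and the $\zeta_k$, because $c_k=c_{k-1}+s\zeta_k$. So is the event in Proposition A.2, with $g=c_\tau$.

Given $\tau$ and the $\zeta_k$, the law of $c_0$ is the noise law shifted by $-s\sum_{k\le\tau}\zeta_k$. For either noise law, a shift by $b$ changes it by at most $\|b\|_1/\sigma$ in total variation.

Define the *forward model* by instead drawing $c_0$ from the noise law, independently of $\tau$ and the $\zeta_k$. The total variation distance between the two models is at most
$$Ds\sqrt{2N}/\sigma\le Z^{-2}.\tag{2}$$

We work in the forward model through Section A.4, and continue the process up to round $3N$. The process is now independent of $\tau$, and each $x_k$ is independent of the later increments.

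**Lemma A.3.** *For every integer $1\le t\le N$, we have $\mathbb E|x_\tau-x_{\tau-t}|\lesssim s\sqrt t$.*

*Proof.* By construction, $F_{c_k}(x_k)\ge F_{c_k}(x_j)$ for all $j\le k$. Let $V_k=\mathbb E F_{c_k}(x_k)$. For $k\le3N$ we have $\mathbb E|c_k|^2\le2Z$. So (1) shows that all expectations below exist, and that $|V_k|\le W$ for some $W\lesssim1$.

Fix $k\le 3N-2t$ and put $\Delta=\Phi(x_{k+t})-\Phi(x_k)$. Since $x_{k+t}$ is at least as good as $x_k$ under $c_{k+t}$,
$$F_{c_{k+2t}}(x_{k+t})-F_{c_{k+2t}}(x_k)\ge(c_{k+2t}-c_{k+t})\cdot\Delta.$$
Both points are candidates in round $k+2t$. Therefore
$$F_{c_{k+2t}}(x_{k+2t})\ge F_{c_{k+2t}}(x_k)+\max\{0,(c_{k+2t}-c_{k+t})\cdot\Delta\}.$$

The first term on the right has expectation $V_k$, because the later increments have mean zero. Given the first $k+t$ rounds, the inner product is a centered Gaussian with standard deviation $s\sqrt t\,|\Delta|$. Using condition 2 of Definition 4.2,
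$$V_{k+2t}-V_k\ge\frac{s\sqrt t}{\sqrt{2\pi}\,Z}\,\mathbb E|x_{k+t}-x_k|.$$

Average over $k=\tau-t$. The left side telescopes, and its average is at most $4tW/N=4WZ^{10}s^2t$. Dividing by $s\sqrt t$ proves the lemma. ∎

### A.3 Near-Ties Die Out across Scales

Write $x=x_\tau$, $c=c_\tau$, and $w=w(x,c)$. For $1\le i\le h$, put
$$t_i=(\ell_i/s)^2\le N,\qquad y^i=x_{\tau-t_i},\qquad c^i=c_{\tau-t_i},\qquad w^i=w(y^i,c^i).$$
Let $\mathcal H_i$ consist of $\tau$ and the history up to round $\tau-t_i$. Given $\mathcal H_i$, the increment $c-c^i$ has law $N(0,\ell_i^2I)$.

By Lemma A.3, Markov's inequality, and $h\le Z$, there is a number $B_0\lesssim1$ such that the event
$$\mathcal E=\bigl\{\,|c|\le Z^2,\ \text{ and }\ |x-y^i|+|c-c^i|\le B_0\ell_i\ \text{ for all }i\,\bigr\}$$
has probability at least $1-2Z^{-2}$.

On $\mathcal E$, the vectors $c$ and $c^i$ are tame. So $x$ and the $y^i$ are $\epsilon$-stationary for their objectives. The derivative bounds also give a number $B$ with $1\le B\lesssim1$ such that, on $\mathcal E$,
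$$|x_a-y^i_a|+|w_a-w^i_a|\le B\ell_i\qquad\text{for all }a,i.\tag{3}$$

Define the *near-ties at scale $i$* by
$$J_i=\{a\text{ constrained}:\ y^i_a+w^i_a\le4B\ell_i\}.$$
This set is determined by $\mathcal H_i$. Three facts hold on $\mathcal E$.

- **(F1)** If $a\in J_i$, then $x_a+w_a\le5B\ell_i$. This follows from (3).
- **(F2)** $J_{i+1}\subseteq J_i$. This follows from (F1), (3), and $5B\ell_{i+1}+B\ell_i\le4B\ell_i$.
- **(F3)** $S(x)$ and $S(y^i)$ agree outside $J_i$, and each constrained $a\notin J_i$ has $x_a\ge\ell_i$ or $w_a\ge\ell_i$.

To check (F3), take a constrained $a\notin J_i$. If $y^i_a>0$, then $w^i_a\le\epsilon$, so $y^i_a>3B\ell_i$ and $x_a>2B\ell_i$. If $y^i_a=0$, then $w_a>3B\ell_i>\epsilon$, and (S1) forces $x_a=0$.

Let $H_i=\nabla^2F_{c^i}(y^i)$ and $\xi_i=P\,\Phi'(y^i)^\top(c-c^i)$, where $\Phi'$ is the Jacobian. On $\mathcal E$, Taylor expansion gives
$$-Pw=-Pw^i+PH_i(x-y^i)+\xi_i+r_i,\qquad |r_i|\lesssim\ell_i^2\le\ell_i/R.\tag{4}$$

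Condition 2 of Definition 4.2 gives $|\Phi'(y)v|\ge|v|/Z$ for $v\in T$. This holds first in the relative interior of $K$, and then on all of $K$ by continuity. Hence, given $\mathcal H_i$,
$$\xi_i\text{ is a centered Gaussian on }T\text{ with covariance at least }(\ell_i/Z)^2I.\tag{5}$$

**Lemma A.4.** *For $1\le i<h$, the probability that $\mathcal E$ holds and $|J_{i+1}|>|J_i|/\lambda$ is at most $R^{-1/4}$.*

*Proof.* Condition on $\mathcal H_i$. By (F2) and (F3), the pair $(S(x),J_{i+1})$ takes at most $4^{|J_i|}$ values on $\mathcal E$. Fix one such value $(S,M)$.

Suppose it occurs together with $\mathcal E$. The largest coordinate of $x$ in each simplex is at least $1/Z$, so by (F1) it lies in $S\setminus M$. Move the mass that $x$ places on $M$ to these largest coordinates. This gives a point $\tilde x$ with $|x-\tilde x|\lesssim\ell_{i+1}$ in the affine space
$$\mathcal X=\{z\in\operatorname{aff}K:\ z_a=0\text{ for }a\notin S\setminus M\},\qquad\dim\mathcal X=|S\setminus M|-q.$$
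Next set the entries of $w$ in $S\cup M$ to zero. By (S1) and (F1), this gives a vector $\tilde w$ with $|w-\tilde w|\lesssim\ell_{i+1}$ in the space
$$\mathcal W=\{z\in\mathbb R^d:\ z_a=0\text{ for }a\in S\cup M\},\qquad\dim\mathcal W=d-|S\cup M|.$$

By (4), the distance from $\xi_i$ to
$$\mathcal A=\{Pw^i-Pz'-PH_i(z-y^i):\ z\in\mathcal X,\ z'\in\mathcal W\}$$
is $\lesssim\ell_i/R$. This affine subspace of $T$ depends only on $\mathcal H_i$, $S$, and $M$. Its dimension is at most
$$\dim\mathcal X+\dim\mathcal W=\dim T-|M|.$$

Choose $|M|$ orthonormal directions in $T$ perpendicular to $\mathcal A$. By (5), the coordinates of $\xi_i$ in these directions have joint density at most $(Z/\ell_i)^{|M|}$. Each must lie in a fixed interval of length $\lesssim\ell_i/R$. So the probability that $(S,M)$ occurs together with $\mathcal E$ is at most
$$(Z^C/R)^{|M|}\le R^{-|M|/2}.$$

If $|M|>|J_i|/\lambda$, then $|M|\ge1$ and $4^{|J_i|}\le Z^{2|M|}\le R^{|M|/4}$. The probability is then at most $4^{-|J_i|}R^{-1/4}$. Sum over the pairs $(S,M)$. ∎

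### A.4 The Final Face Is Curved

**Lemma A.5.** *The probability that $\mathcal E$ holds, $J_h$ is empty, and (b) fails is at most $Z^{-2}$.*

*Proof.* Suppose $\mathcal E$ holds and $J_h$ is empty. Then (F3) gives the first part of (b). It also shows that $x$ and $y^h$ have the same support $S$, so $x-y^h\in T_S$. If $T_S=\{0\}$, we are done.

Otherwise let $\theta$ be the largest eigenvalue of the quadratic form $H_h$ restricted to $T_S$, with unit eigenvector $v\in T_S$. Both are determined by $\mathcal H_h$. Every positive constrained coordinate of $y^h$ exceeds $3Bs>\epsilon$, so (S2) gives $\theta\le\epsilon$.

Suppose $\theta>-1/R$, so that $|\theta|\le1/R$. Take the inner product of (4) with $v$. By (S1), $|v\cdot w|$ and $|v\cdot w^h|$ are at most $\sqrt d\,\epsilon$. Also $v^\top H_h(x-y^h)=\theta\,v\cdot(x-y^h)$. Hence $|v\cdot\xi_h|\lesssim s/R$. By (5), this has conditional probability $\lesssim1/R$, which is at most $Z^{-2}$.

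Suppose instead that $\theta\le-1/R$. We have $\|\nabla^2F_c(x)-H_h\|\lesssim s\le R^{-2}$, so the second part of (b) holds. ∎

*Proof of Proposition A.2.* Add the probabilities from (2), the failure of $\mathcal E$, Lemma A.4 at every scale, and Lemma A.5. The total is at most
$$Z^{-2}+2Z^{-2}+hR^{-1/4}+Z^{-2}\le5Z^{-2}.$$
Outside these events, if $J_h$ is empty then (b) holds. If it is not, then $|J_1|\ge\lambda^{h-1}$. In that case (a) follows from (F1), since $5B/R\le R^{-1/2}$. ∎

### A.5 From the Last Iterate to an Exact Optimum

**Lemma A.6.** *If $g$ is tame, $x$ is $\epsilon$-stationary for $F_g$, and (b) holds, then the algorithm locates a strict local maximum $x^*$ with $F_g(x^*)\ge F_g(x)$.*

*Proof.* Let $S=S(x)$. By (S1) and (b), the constrained coordinates in $S$ are at least $s$, and those outside $S$ have shortfall at least $s$.

The ball $\mathcal B=\{x+v:\ v\in T_S,\ |v|\le s^2\}$ therefore lies in $K$. Throughout $\mathcal B$, the Hessian on $T_S$ has eigenvalues in $[-L,-1/(4R)]$. At $x$, the gradient along $T_S$ has norm at most $\sqrt d\,\epsilon$. So the maximizer $x^*$ of $F_g$ on $\mathcal B$ satisfies
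$$|x^*-x|\le8R\sqrt d\,\epsilon\le s^2/4.$$

Thus $x^*$ is interior to $\mathcal B$, and its gradient is orthogonal to $T_S$. Shortfalls change by at most $2Ls^2$ on $\mathcal B$, so those outside $S$ remain at least $s/2$. Hence $x^*$ satisfies the first-order conditions on $K$ with strict complementarity, and its Hessian is negative definite on $T_S$. These are the second-order sufficient conditions for a strict local maximum.

Gradient ascent along $T_S$ with step size $1/L$ fixes $x^*$. It contracts distances to $x^*$ by the factor $1-1/(4RL)$. Started at $x$, it stays in $\mathcal B$ and converges at the rate required by Definition 3.2. If $F_g$ is quadratic, then $x^*$ is the unique solution of the linear stationarity equations on the face. ∎

To finish the proof of Theorem 4.3, take $h=2+\lceil\log(p+1)/\log\lambda\rceil$. Then $h\le Z$ and $\lambda^{h-1}>p$, so case (a) is impossible. Lemma A.6 applies with probability at least $1-5Z^{-2}\ge1-1/Z$. There are at most $2N$ rounds, each costing $R^{O(h)}$ operations. The total is $Z^{O(h)}$. ∎

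## B Proofs of Theorem 4.1 and Example 4.5

**Normal-form teams.** The distribution of the action profile is a product of $n$ factors. Its $k$th derivative in unit directions is a sum of at most $n^k$ signed product measures, each with $\ell_1$ norm at most $p^{k/2}$. This bounds the first three derivatives of $f$, and of $\Phi$ under entry noise, by $(n\sqrt p)^3$. Condition 3 of Definition 4.2 follows from $|f|\le1$ and $|x|^2\le p$.

Condition 2 is immediate for action noise. For entry noise, the fraction of orbit $o$ that plays $\alpha$ is constant on each $\mathcal P$-orbit of action profiles, and its expectation is $x_{o,\alpha}$. So $x=U\Phi(x)$ for a fixed $p\times D$ matrix $U$ with entries in $[0,1]$. It follows that $|x-y|\le\sqrt{pD}\,|\Phi(x)-\Phi(y)|$.

The pair $(f,\Phi)$ is therefore $\lceil Z\rceil^3$-regular. Theorem 4.3 locates a strict local maximum. The noise preserves the common payoff and the symmetries, so Theorem 3.1 shows that it is a Nash equilibrium. ∎

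**Markov teams.** Let $Q_x$ be the transition matrix under the policy $x$. The discounted occupancy is $\rho_x=\mu^\top(I-\gamma Q_x)^{-1}$, and the features are $\Phi_{z,o,\alpha}(x)=\rho_x(z)\,x_{z,o,\alpha}$, where $z$ is a state.

The derivative bound above applies to each row of $Q_x$ and to the expected rewards. The inverse has maximum row sum $1/(1-\gamma)$. Differentiating it gives condition 1, and bounded values give condition 3. For condition 2, note that
$$x_{z,o,\alpha}=\Phi_{z,o,\alpha}\Big/\sum_\beta\Phi_{z,o,\beta},$$
with denominator at least $\min\mu$.

Finally, $\partial_{z,o,\alpha}F_g$ equals $|o|\,\rho_x(z)$ times the value, to one member of $o$, of playing $\alpha$ at $z$ and following $x$ afterward. At a local maximum, each player therefore uses only actions that maximize this value. This is Bellman's optimality condition in the decision process induced by the other players. ∎

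## C Proof of Theorem 5.2

Replace $Z$ by a fixed power of $\lceil Z\rceil$, so that the team is $Z$-regular. Use the notation of Appendix A. Here $F_g(x)=x^\top Mx$ for a symmetric matrix $M$. Its entries on and above the diagonal are independent, with densities at most $1/\sigma$. Put
$$k=2\lceil10^5\lambda/\sigma^2\rceil,\qquad r=R^{-1/2},\qquad\beta=5\sqrt\lambda.$$

Optima of purely random quadratic forms on the simplex are known to be sparse (Chen et al., 2013). We need a version that allows arbitrary means and also counts near-ties.

**Lemma C.1.** *With probability at least $1-3Z^{-2}$, every $\epsilon$-stationary point of $F_g$ has fewer than $12k$ actions with shortfall at most $r$.*

*Proof.* Except with probability $Z^{-2}$, all entries of $M$ have absolute value at most $\beta$. We bound the probability that this holds and one of the next two steps fails.

*Step 1: every such point has fewer than $2k$ coordinates of size at least $\epsilon$.* Suppose there are $2k$. Pair them as $(a_j,b_j)$ and put $u_j=e_{a_j}-e_{b_j}$. By (S2), the $k\times k$ matrix
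$$G_{jl}=\mathbf 1[j=l]-u_j^\top Mu_l$$
is positive definite. Its diagonal entries are at most $5\beta$.

For a fixed list of pairs, the entries $G_{jl}$ with $j\le l$ depend on disjoint sets of entries of $M$. They are therefore independent, with densities at most $1/\sigma$.

Condition on a leading $j\times j$ block $G^{(j)}$ that is positive definite with diagonal at most $5\beta$. The next column $z\in\mathbb R^j$ must satisfy $z^\top(G^{(j)})^{-1}z\le5\beta$. By Hadamard's inequality, this ellipsoid has volume at most $(5\beta)^j(2\pi e/j)^{j/2}$. For $j\ge k/2$, the conditional probability is thus at most $2^{-j}$.

Multiplying over $j=k/2,\dots,k-1$ gives at most $2^{-k^2/4}$. There are at most $m^{2k}\le2^{2k\lambda}$ lists of pairs. So this step fails with probability at most $Z^{-2}$.

*Step 2: sparse points have few near-ties.* Suppose $x$ has fewer than $2k$ coordinates of size at least $\epsilon$, but $12k$ actions with shortfall at most $r$. Round each coordinate down to a multiple of $r$, obtaining $\hat x$.

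Then $\|x-\hat x\|_1\le mr$. The vector $\hat x$ has fewer than $2k$ nonzero entries, and one of them is at least $1/(2m)$. There are at most $(m/r+1)^{2k}\le r^{-4k}$ such vectors. Round $\max_b(Mx)_b$ to a multiple $\theta$ of $r$, for which there are at most $r^{-2}$ choices.

At least $10k$ actions $a$ outside the support of $\hat x$ now satisfy
$$|(M\hat x)_a-\theta|\le3\beta mr.$$
For fixed $\hat x$, the variables $(M\hat x)_a$ with $a$ outside its support are independent, with densities at most $2m/\sigma$. A union bound over $\hat x$, $\theta$, and the $10k$ actions gives probability at most
$$r^{-4k-2}\bigl(12\beta m^3r/\sigma\bigr)^{10k}\le r^{-4k-2}\,r^{5k}\le Z^{-2}.\qquad∎$$

Now take $h=2+\lceil\log(\min\{m,12k\}+1)/\log\lambda\rceil$. On the event of Lemma C.1, case (a) of Proposition A.2 is impossible. So Lemma A.6 gives an exact strict local optimum with probability at least $1-8Z^{-2}\ge1-\delta$. Since $k=O(\lambda/\sigma^2)$, we have $h=O(1+\log(1/\sigma)/\log\log Z)$, and the algorithm uses $Z^{O(h)}$ operations. ∎
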